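\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\dv}{\underline d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The classification of orbit semigroups]{The classification of orbit semigroups of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

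\begin{document}

\begin{abstract}
We determine, for every finite quiver, which semigroups of weights are orbit semigroups of representations. For a connected wild quiver with $n$ vertices, the positive orbit semigroups are, up to isomorphism, exactly the positive affine semigroups of rank less than $n$ that omit only finitely many lattice points from each ray of their cone.
\end{abstract}
\maketitle

\section{Introduction}

A connected quiver is of finite type if its underlying graph is a Dynkin diagram, tame if it is a Euclidean diagram, and wild otherwise. Invariant theory detects the line between the first two classes and the third. One way to see this is through the \emph{orbit semigroup}
$$
S(W)_Q=\{\sigma\in\ZZ^{Q_0}\mid f(W)\neq0\text{ for some }f\in\SI(Q,\beta)_\sigma\}
$$
of a representation $W\in\Rep(Q,\beta)$. Chindris \cite[Theorem 1.1]{Ch} proved, in characteristic zero, that a connected quiver without oriented cycles is Dynkin or Euclidean precisely when all its orbit semigroups are saturated. For a wild quiver, this gives the existence of a non-saturated orbit semigroup.

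The saturation half of that theorem has since been extended to algebras with relations: to tame algebras by Chindris and Kline \cite{CK}, and to tame weights of arbitrary finite dimensional algebras by Asai and Iyama \cite{AI} (see also Fei \cite{Fei}). On the wild side, Derksen and Makam \cite{DM1} showed that a non-zero orbit semigroup of an $(m,m)$-dimensional representation of a generalized Kronecker quiver contains $(d,-d)$ for all $d\ge m-1$. They also gave examples in which the least positive such $d$ is arbitrarily large. In \cite{DM2} they used a rational identity of Bergman \cite{Be} to show that $d=2$ can occur without $d=3$.

In this paper we find all orbit semigroups. The base field $k$ is algebraically closed, of any characteristic, and semigroups are commutative and contain $0$. A semigroup is \emph{affine} if it is finitely generated and embeds in a lattice, and \emph{positive} if $0$ is its only invertible element. We call a subsemigroup $S$ of a lattice $L$ \emph{eventually saturated in $L$} if, for every $\sigma\in L$,
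$$
m\sigma\in S\text{ for some }m\geq1\quad\Longrightarrow\quad m\sigma\in S\text{ for all }m\gg0.
$$
If no lattice is named, $L$ is the group generated by $S$. The rank of this group is the \emph{rank} of $S$.

Our first main result describes the orbit semigroups of a wild quiver up to isomorphism. The answer depends only on the number of vertices.

\begin{theorem}\label{wild-thm}
Let $Q$ be a finite, connected, wild quiver with $n$ vertices, possibly with oriented cycles. For a positive semigroup $S$, the following are equivalent:
\begin{enumerate}
\item $S\cong S(W)_Q$ for some representation $W$ of $Q$;
\item $S$ is an eventually saturated affine semigroup of rank at most $n-1$.
\end{enumerate}
If these conditions hold and $S\neq\{0\}$, then $W$ can be chosen with $\End_Q(W)=k$.
\end{theorem}

For a quiver without oriented cycles, $S(W)_Q$ is positive exactly when $W$ is sincere. By the theorem, every connected wild quiver with $n\geq2$ realizes every \emph{numerical semigroup}, that is, every subsemigroup of $\NN=\ZZ_{\geq0}$ with finite complement. It also realizes the semigroup of lattice points of every pointed rational polyhedral cone of dimension less than $n$. If $n\geq3$, it realizes $\NN\times(\NN\setminus\{1\})$, which omits infinitely many points of its saturation. On the other hand, it never realizes the semigroup generated by $(2,0)$, $(0,1)$ and $(1,1)$.

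Theorem \ref{wild-thm} comes from a description of orbit semigroups as subsets of the weight lattice, valid in every representation type. Let $\langle\cdot,\cdot\rangle$ be the Euler form and $\beta$ a dimension vector. A non-zero representation $V$ is \emph{$\beta$-stable} if $\langle\dv_V,\beta\rangle=0$ and $\langle\dv_{V''},\beta\rangle<0$ for every proper non-zero quotient $V''$ of $V$. In this case the dimension vector $\dv_V$ and the weight $\langle\dv_V,\cdot\rangle$ are also called $\beta$-stable.

\begin{theorem}\label{class-thm}
Let $Q$ be a finite quiver without oriented cycles and $\beta$ a sincere dimension vector. For a subsemigroup $S\subseteq\ZZ^{Q_0}$, the following are equivalent:
\begin{enumerate}
\item $S=S(W)_Q$ for some $N\geq1$ and some $W\in\Rep(Q,N\beta)$;
\item for every $N\gg0$ there is $W\in\Rep(Q,N\beta)$ with $S=S(W)_Q$;
\item $S$ is eventually saturated in $\ZZ^{Q_0}$ and is generated by finitely many $\beta$-stable weights.
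\end{enumerate}
\end{theorem}

Sincerity is no restriction, since a vertex outside the support of $W$ only contributes a direct factor $\ZZ$ to $S(W)_Q$. Theorem \ref{cycles-thm} gives the corresponding classification for quivers with oriented cycles.

The main work is to construct $W$ from $S$. We first realize every numerical semigroup as the set of sizes at which a linear pencil is non-singular. This step is essentially a case of the Bergman--Small theorem on PI-degrees \cite{BS}, and we include a direct proof. Next, we write $S$ as a finite intersection of inverse images of numerical semigroups under linear forms. Finally, for each linear form we use the pencil as the coefficient matrix of an extension between two general representations. This imposes the required condition on the orbit semigroup and keeps all the generators of $S$.

Section \ref{background-sec} fixes notation and states the results on semi-invariants that we use. The necessity of condition (3) is proved in Section \ref{general-sec}. Section \ref{construction-sec} carries out the three steps above and proves Theorem \ref{class-thm}. In Section \ref{wild-sec} we show that a wild quiver without oriented cycles has enough stable weights to realize all the semigroups in Theorem \ref{wild-thm}. Section \ref{cycles-sec} treats oriented cycles and finishes the proof of that theorem.

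\section{Background from quiver invariant theory}\label{background-sec}

Let $Q=(Q_0,Q_1,t,h)$ be a finite quiver. Representations are finite dimensional, and $\dv_V$ is the dimension vector of $V$. A dimension vector is \emph{sincere} if all its entries are positive. The standard basis of $\ZZ^{Q_0}$ is $(e_x)_{x\in Q_0}$. The Euler form and its symmetrization are
$$
\langle\alpha,\beta\rangle=\sum_{x\in Q_0}\alpha(x)\beta(x)-\sum_{a\in Q_1}\alpha(ta)\beta(ha),
\qquad(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle.
$$
The category $\Rep(Q)$ is hereditary, and
$$
\langle\dv_V,\dv_W\rangle=\dim\Hom_Q(V,W)-\dim\Ext^1_Q(V,W).
$$
We write $V\perp W$ if both spaces on the right vanish. This is an open condition on $V$ and on $W$. A property holds for a \emph{general} representation of dimension vector $\beta$ if it holds on a non-empty open subset of
$$
\Rep(Q,\beta)=\bigoplus_{a\in Q_1}\Hom_k(k^{\beta(ta)},k^{\beta(ha)}).
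$$

\textbf{Until Section \ref{cycles-sec}, quivers have no oriented cycles.}

\subsection{Semi-invariants and orthogonality}
The group $\GL(\beta)=\prod_x\GL(\beta(x))$ acts on $\Rep(Q,\beta)$ by change of bases. For $\sigma\in\ZZ^{Q_0}$, the space $\SI(Q,\beta)_\sigma$ consists of the polynomial functions $f$ with $g\cdot f=\prod_x\det(g(x))^{\sigma(x)}f$ for all $g$. The sum of these spaces is the algebra $\SI(Q,\beta)$ of invariants of $\prod_x\SL(\beta(x))$, which is finitely generated.

We write $\langle\alpha,\cdot\rangle$ for the weight $x\mapsto\langle\alpha,e_x\rangle$. The map $\alpha\mapsto\langle\alpha,\cdot\rangle$ is an automorphism of $\ZZ^{Q_0}$. For a representation $W$, consider the semigroup
$$
D(W)=\{\dv_V\mid V\perp W\}\subseteq\NN^{Q_0}.
$$
In any characteristic, the weight spaces of semi-invariants are spanned by Schofield's determinants \cite{DW,DZ} (see also \cite{SVB}). We use this theorem in the following form, as in \cite[Section 2]{Ch}.

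\begin{proposition}\label{span-prop}
If $W$ is sincere, then $\alpha\mapsto\langle\alpha,\cdot\rangle$ maps $D(W)$ bijectively onto $S(W)_Q$.
\end{proposition}

\subsection{Stability and general subrepresentations}
Let $\theta$ be a linear form on $\ZZ^{Q_0}$. A representation $V$ is \emph{semistable for $\theta$} if $\theta(\dv_V)=0$ and $\theta(\dv_{V'})\leq0$ for all subrepresentations $V'$. These representations form an exact abelian subcategory of $\Rep(Q)$, closed under extensions, in which every object has finite length \cite{K}. For $\theta=-\langle\cdot,\beta\rangle$, the simple objects are the $\beta$-stable representations. In particular, these have endomorphism ring $k$.

We also need the following consequence of a dimension count of Schofield \cite[Section 3]{Sch}.

\begin{lemma}\label{sub-lemma}
If $\alpha'$ is the dimension vector of a subrepresentation of a general representation of dimension vector $\alpha$, then $\langle\alpha',\alpha-\alpha'\rangle\geq0$.
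\end{lemma}

Indeed, the variety of pairs consisting of a point of $\Rep(Q,\alpha)$ and an $\alpha'$-dimensional subrepresentation has dimension $\dim\Rep(Q,\alpha)+\langle\alpha',\alpha-\alpha'\rangle$.

\section{Homomorphisms to general representations}\label{general-sec}

The next lemma is used in both directions of Theorem \ref{class-thm}. Its proof uses the dimension count of Crawley-Boevey \cite{CB}.

\begin{lemma}\label{hom-lemma}
Let $\beta$ be a dimension vector and $V$ a $\beta$-stable representation. Let $\lambda\in\ZZ^{Q_0}$ be such that $N\beta+\lambda\in\NN^{Q_0}$ for $N\gg0$, and put $d=\langle\dv_V,\lambda\rangle$. For $N\gg0$ and general $X\in\Rep(Q,N\beta+\lambda)$, we have
$$
\dim\Hom_Q(V,X)=\max(d,0),\qquad\dim\Ext^1_Q(V,X)=\max(-d,0),
$$
and the evaluation map $V\otimes_k\Hom_Q(V,X)\to X$ is injective.
\end{lemma}

\begin{proof}
Put $\xi=N\beta+\lambda$. Fix a representation $M$ and a dimension vector $\rho$, and let $G_\rho$ be the variety of $\rho$-dimensional quotients of $M$. Let $Z_\rho$ be the variety of pairs $(X,\varphi)$, where $X\in\Rep(Q,\xi)$ and $\varphi:M\to X$ is a morphism whose image has dimension vector $\rho$. Once its kernel is chosen, $\varphi$ depends on $\sum_x\rho(x)\xi(x)$ parameters. Once $\varphi$ is chosen, $X$ ranges over an affine subspace of codimension $\sum_a\rho(ta)\xi(ha)$. Hence, if $Z_\rho$ is non-empty,
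\begin{equation}\label{count-eq}
\dim Z_\rho\leq\dim\Rep(Q,\xi)+N\langle\rho,\beta\rangle+\langle\rho,\lambda\rangle+\dim G_\rho.
\end{equation}
Only finitely many $\rho$ occur. So, for $N\gg0$ and general $X$, the image of every morphism $M\to X$ satisfies $\langle\rho,\beta\rangle\geq0$.

Take $M=V$. By stability, every non-zero morphism $V\to X$ is injective. For $\rho=\dv_V$, the variety $G_\rho$ is a point and the fiber of $Z_\rho$ over a general $X$ is $\Hom_Q(V,X)\setminus\{0\}$. By (\ref{count-eq}), this fiber is empty or has dimension at most $d$. Since $\langle\dv_V,\xi\rangle=d$, both dimension formulas follow.

If $d>0$, take also $M=V^{\oplus d}$. Every quotient of $M$ satisfies $\langle\rho,\beta\rangle\leq0$, so the image of the evaluation map satisfies $\langle\rho,\beta\rangle=0$. Its kernel is therefore semistable for $-\langle\cdot,\beta\rangle$. As $V$ is simple in the semistable category, the kernel is $V\otimes H$ for a subspace $H\subseteq\Hom_Q(V,X)$. Every element of $H$ is then the zero morphism, so $H=0$.
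\end{proof}

We can now prove the necessary conditions.

\begin{proposition}\label{necessary-prop}
Let $\beta$ be sincere and $W\in\Rep(Q,\beta)$. Then $D(W)$ is generated by finitely many $\beta$-stable dimension vectors and is eventually saturated in $\ZZ^{Q_0}$.
\end{proposition}

\begin{proof}
Choose finitely many weight vectors generating $\SI(Q,\beta)$. The weights of those that do not vanish at $W$ generate $S(W)_Q$. So $D(W)\subseteq\NN^{Q_0}$ is generated by finitely many non-zero elements, none of which is a sum of two non-zero elements of $D(W)$.

Let $\dv_V$ be such an element, with $V\perp W$, and let $V/V'$ be a proper non-zero quotient. Then $\Hom_Q(V/V',W)=0$, so $\langle\dv_{V/V'},\beta\rangle\leq0$. Equality would give $V/V'\perp W$ and then $V'\perp W$, decomposing $\dv_V$ in $D(W)$. Thus $V$ is $\beta$-stable.

For the last assertion we prove the following for every representation $W$, sincere or not: if $V\perp W$ and $\dv_V=m\alpha$ with $m\geq1$ and $\alpha\in\NN^{Q_0}$, then $U\perp W$ for $N\gg0$ and general $U\in\Rep(Q,N\alpha)$. We use induction on $\dim W$, and may assume $W\neq0$.

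Every subrepresentation $W'$ has $\Hom_Q(V,W')=0$, so $\langle\alpha,\dv_{W'}\rangle\leq0$. If equality holds for a proper non-zero $W'$, then $V\perp W'$ and $V\perp W/W'$. By induction, $U$ is orthogonal to both, and hence to $W$. Otherwise the dual of $W$ is an $\alpha$-stable representation of the opposite quiver, and Lemma \ref{hom-lemma} with $\lambda=0$ gives $U\perp W$.
\end{proof}

\section{Linear pencils, linear forms, and extensions}\label{construction-sec}

This section contains the three steps by which we build a representation with a given orbit semigroup.

\subsection{Linear pencils}
We begin by realizing numerical semigroups on the Kronecker quiver with three arrows.

\begin{proposition}\label{pencil-prop}
Let $T$ be a numerical semigroup. There are $p\geq1$ and $A_0,A_1,A_2\in M_p(k)$ such that, for every $d\geq1$,
$$
d\in T\iff\sum_{j=0}^2A_j\otimes Z_j\text{ is invertible for some }Z_0,Z_1,Z_2\in M_d(k).
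$$
\end{proposition}

Let $g_1,\dots,g_s$ be distinct positive generators of $T$, and let $\mathcal F$ be the free $k$-algebra on $x$ and $y$. Every matrix algebra is generated by two elements, so there is a simple $\mathcal F$-module $V_i$ of dimension $g_i$. Put $V=\bigoplus_iV_i$. The image of $\mathcal F$ in $\End_k(V)$ is $\prod_iM_{g_i}(k)$. For a matrix $f$ over $\mathcal F$ and a module $U$, let $f(U)$ be the block matrix by which $f$ acts. Let $\Sigma$ be the set of square matrices $f$ for which $f(V)$ is invertible.

The following lemma is the form of the Bergman--Small theorem \cite{BS} that we need. The proof uses Razmyslov's method of absorbing traces. It also uses Shirshov's theorem: a PI-algebra over a commutative ring is a finitely generated module if it has a finite set of algebra generators in which every monomial is integral \cite[Section 4.2]{Row}.

\begin{lemma}\label{BS-lemma}
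Let $K\supseteq k$ be an algebraically closed field of finite transcendence degree over $k$. Let $U$ be a $K\otimes_k\mathcal F$-module of finite dimension $h$ over $K$. If $f(U)$ is invertible for every $f\in\Sigma$, then $h\in T$.
\end{lemma}

\begin{proof}
We use induction on the transcendence degree. The composition factors of $U$ inherit the hypothesis, so we may assume that $U$ is simple.

Let $\widehat R\subseteq M_h(K)\times\End_k(V)$ be the set of simultaneous values on $U$ and $V$ of the expressions $uf^{-1}v$, where $f\in\Sigma$, and $u$ is a row and $v$ a column over $\mathcal F$. It contains the image of $\mathcal F$. Block diagonal matrices show that it is closed under sums. It is closed under products because
$$
uf^{-1}v\cdot u'f'^{-1}v'=
\begin{pmatrix}u&0\end{pmatrix}
\begin{pmatrix}f&-vu'\\0&f'\end{pmatrix}^{-1}
\begin{pmatrix}0\\v'\end{pmatrix}.
$$
Let $R$ be the projection of the $k$-algebra $\widehat R$ to $M_h(K)$. By Burnside's theorem, $KR=M_h(K)$. The set $J=\{a\mid(a,0)\in\widehat R\}$ is an ideal of $R$. We have $1\notin J$: if $uf^{-1}v$ had value $(1,0)$, then $\left(\begin{smallmatrix}f&v\\u&1\end{smallmatrix}\right)$ would lie in $\Sigma$ and be singular on $U$.

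If $J=0$, then the annihilator of $V$ in $\mathcal F$ kills $U$. So $U$ is a simple $\prod_iM_{g_i}(K)$-module and $h$ is one of the $g_i$. From now on assume $J\neq0$, so that $KJ=M_h(K)$.

Let $C\subseteq K$ be the $k$-algebra generated by the elements $\tr(a)\tr(b)$ with $a,b\in R$. Put $m=h^2$. Choose $b_0\in R$ with $\tr(b_0)\neq0$ and a $K$-basis $b_1,\dots,b_m$ of $M_h(K)$ contained in $R$. Let $(b_i^*)$ be the dual basis for the trace form. From $a=\sum_i\tr(ab_i)b_i^*$ we get
\begin{equation}\label{bounded-eq}
R\subseteq\bigoplus_{i=1}^mC\,\tr(b_0)^{-1}b_i^*.
\end{equation}

We claim that $C$ is not a field. Let $I\subseteq J$ be the $k$-span of the values, with all arguments in $J$, of the Capelli polynomial
$$
c(z;w)=\sum_{\pi\in\mathfrak S_m}\operatorname{sgn}(\pi)\,w_0z_{\pi(1)}w_1\cdots z_{\pi(m)}w_m.
$$
This is an ideal of $R$. It is non-zero because $J$ spans $M_h(K)$ and $c$ does not vanish on $M_h(K)$: take the matrix units for the $z_i$, and choose matrix units $w_i$ so that only one term survives. The polynomial $c$ is multilinear and alternating in the $m$ variables $z_i$, and the operator $z\mapsto azb$ on $M_h(K)$ has trace $\tr(a)\tr(b)$. Therefore
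$$
\tr(a)\tr(b)\,c(z;w)=\sum_{i=1}^mc(z_1,\dots,az_ib,\dots,z_m;w),
$$
and $I$ is an ideal of $CR$. If $C$ were a field, then (\ref{bounded-eq}) would give $\dim_CCR\leq m$, and so $K\otimes_CCR\cong M_h(K)$. Then $CR$ would be simple and $1\in I\subseteq J$, which is false. This proves the claim. In particular $K\neq k$, which settles the base of the induction.

Since $C$ has a non-zero prime ideal, it lies in a valuation ring $\mathcal O\neq K$ of $K$. This ring contains $k$, so it has finite rank. After localizing at its smallest non-zero prime, we may assume that $\mathcal O$ is the unit ball of a non-trivial absolute value on $K$. By (\ref{bounded-eq}), the set $R$ is bounded.

For $f\in\Sigma$, the blocks of all positive and negative powers of $f(U)$ lie in $R$. Hence $|\det f(U)|=1$. Also, every element of $R$ has bounded powers, so its eigenvalues lie in $\mathcal O$ and it is integral over $\mathcal O$. By Shirshov's theorem, the images of $x$ and $y$ generate an $\mathcal O$-algebra which is a finitely generated module. Applying this algebra to $\mathcal O^h$ gives an $\mathcal F$-stable $\mathcal O$-submodule of $U$. It is finitely generated and spans $U$, so it is free of rank $h$.

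Reduce this lattice modulo the maximal ideal. We get an $h$-dimensional module over the residue field on which every $f\in\Sigma$ is invertible. The residue field is algebraically closed and has smaller transcendence degree than $K$. Thus $h\in T$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pencil-prop}]
For $h\in\NN\setminus T$, apply Lemma \ref{BS-lemma} to a pair of $h\times h$ matrices with independent indeterminate entries. We obtain $f_h\in\Sigma$ which is singular on every $h$-dimensional $\mathcal F$-module. Let $f$ be the block diagonal sum of $(1)$ and the finitely many $f_h$. It is invertible on all direct sums of the $V_i$. So $f$ is invertible on some $d$-dimensional module if and only if $d\in T$.

Now use Higman's linearization. After adjoining a diagonal entry $1$, elementary operations replace an entry $a+bc$ by the block $\left(\begin{smallmatrix}a&b\\-c&1\end{smallmatrix}\right)$. This does not affect invertibility on any module. Repeating it, we may assume $f=A_0+A_1x+A_2y$ with $A_j\in M_p(k)$. Finally, if $\sum_jA_j\otimes Z_j$ is invertible for some triple, then it is so for a triple with $Z_0$ invertible, and hence for one with $Z_0=1$.
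\end{proof}

\subsection{Linear forms}
The next lemma reduces arbitrary rank to rank one. The description of the holes of $S$ by translated faces, with which its proof begins, is known; compare Katth\"an \cite{Kat}.

\begin{lemma}\label{forms-lemma}
Let $S$ be a finitely generated subsemigroup of a lattice $L$, eventually saturated in $L$. There are finitely many linear forms $\ell_j:L\to\ZZ$ and numerical semigroups $T_j$ such that
$$
S=\bigcap_j\ell_j^{-1}(T_j).
$$
\end{lemma}

\begin{proof}
The set $\overline S=L\cap\RR_{\geq0}S$ is a finite intersection of sets $\ell^{-1}(\NN)$. By Gordan's lemma, $k[\overline S]/k[S]$ is a finitely generated $L$-graded $k[S]$-module. It therefore has a finite graded filtration whose factors are shifts of quotients of $k[S]$ by graded primes. These quotients are the algebras $k[F]$, where $F=S\cap\ker\ell_0$ for a linear form $\ell_0:L\to\ZZ$ that is non-negative on $S$ \cite[Section 6.1]{BH}. Comparing degrees, we see that $\overline S\setminus S$ is a finite union of sets $h+F$. For each of them it suffices to find a linear form $\ell$ and a numerical semigroup $T$ with
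$$
\ell(S)\subseteq T,\qquad\ell(F)=0,\qquad\ell(h)\notin T.
$$

The group $L/\ZZ F$ is torsion-free. Indeed, suppose $mv=f-f'$ with $m\geq1$ and $f,f'\in F$. Then $m(v+f')\in F$. So all large multiples of $v+f'$ lie in $S\cap\ker\ell_0=F$. Subtracting two consecutive ones gives $v\in\ZZ F$. Moreover, $h\notin S+\ZZ F$, because $h+F$ does not meet $S$. Passing to the lattice $L/\ZZ F$, we may thus assume that $F=\{0\}$, that $\ell_0$ is positive on $S\setminus\{0\}$, and that $h\notin S$.

Only finitely many $v\in S$ have $\ell_0(v)=\ell_0(h)$. Choose $\ell_1:L\to\ZZ$ with $\ell_1(v)\neq\ell_1(h)$ for all of them. There is $c>0$ with $|\ell_1|\leq c\ell_0$ on $S$. Put $\ell=M\ell_0+\ell_1$ for an integer $M>c+c|\ell_0(h)|+|\ell_1(h)|$. Then $\ell\geq0$ on $S$. If $v\in S$ and $e=|\ell_0(v-h)|\geq1$, then
$$
|\ell_1(v-h)|\leq c\,(|\ell_0(h)|+e)+|\ell_1(h)|<Me.
$$
Hence $\ell(h)\notin\ell(S)$, and we can take $T=\ell(S)\cup\{m\in\NN\mid m>\ell(h)\}$.
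\end{proof}

\subsection{Extensions of general representations}
We now transfer the pencils to an arbitrary quiver without oriented cycles.

\begin{lemma}\label{extension-lemma}
Let $\beta$ be sincere and let $V_1,\dots,V_s$ be $\beta$-stable. Let $\ell:\ZZ^{Q_0}\to\ZZ$ be a linear form and $T$ a numerical semigroup containing every $\ell(\dv_{V_i})$. There is a representation $W$, with $\dv_W$ a positive integer multiple of $\beta$, such that $V_i\perp W$ for all $i$ and $D(W)\subseteq\ell^{-1}(T)$.
\end{lemma}

\begin{proof}
Write $\ell=\langle\cdot,\lambda\rangle$ and $d_i=\ell(\dv_{V_i})\geq0$. For $N\gg0$, choose general representations
$$
X\in\Rep(Q,N\beta+\lambda),\qquad Y\in\Rep(Q,N\beta-\lambda).
$$
For any representation $U$, pulling back extensions gives a linear map
$$
\mu_U:\Ext^1_Q(X,Y)\to\Hom_k\bigl(\Hom_Q(U,X),\Ext^1_Q(U,Y)\bigr).
$$
Let $A_0,A_1,A_2\in M_p(k)$ be the matrices given by Proposition \ref{pencil-prop} for $T$. For $\eta_0,\eta_1,\eta_2\in\Ext^1_Q(X,Y)$, form the extension
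$$
0\to Y^{\oplus p}\to W\to X^{\oplus p}\to0
$$
with class $\sum_jA_j\otimes\eta_j$. Then $\dv_W=2pN\beta$. By the long exact sequence, $U\perp W$ if and only if
\begin{equation}\label{perp-eq}
\Hom_Q(U,Y)=0,\quad\Ext^1_Q(U,X)=0,\quad\sum_jA_j\otimes\mu_U(\eta_j)\text{ is bijective}.
\end{equation}

Suppose $U\perp W$. Then $\langle\dv_U,\beta\rangle=0$. The two vanishings in (\ref{perp-eq}) show that $\Hom_Q(U,X)$ and $\Ext^1_Q(U,Y)$ both have dimension $\ell(\dv_U)$. The third condition then gives $\ell(\dv_U)\in T$. So $D(W)\subseteq\ell^{-1}(T)$ for every choice of the $\eta_j$.

Now take $U=V_i$. By Lemma \ref{hom-lemma}, the two vanishings hold and the target of $\mu_{V_i}$ is a space of $d_i\times d_i$ matrices. The map $\mu_{V_i}$ is obtained by applying $\Ext^1_Q(\cdot,Y)$ to the injection $V_i\otimes\Hom_Q(V_i,X)\to X$. Since $\Rep(Q)$ is hereditary, $\mu_{V_i}$ is surjective. As $d_i\in T$, the third condition holds on a non-empty open subset of $\Ext^1_Q(X,Y)^3$. Choose $(\eta_0,\eta_1,\eta_2)$ in the intersection of these $s$ open sets.
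\end{proof}

\begin{proposition}\label{realize-prop}
Let $\beta$ be sincere and let $V_1,\dots,V_s$ be $\beta$-stable. Let $S$ be a finitely generated semigroup, eventually saturated in $\ZZ^{Q_0}$, which contains every $\dv_{V_i}$. For every $N\gg0$ there is $W\in\Rep(Q,N\beta)$ such that $V_i\perp W$ for all $i$ and $D(W)\subseteq S$.
\end{proposition}

\begin{proof}
Write $S=\bigcap_j\ell_j^{-1}(T_j)$ by Lemma \ref{forms-lemma}, and let $W_j$ be given by Lemma \ref{extension-lemma} for $(\ell_j,T_j)$. By Lemma \ref{hom-lemma} with $\lambda=0$, for every $M\gg0$ there is $X\in\Rep(Q,M\beta)$ with $V_i\perp X$ for all $i$. Take $W=X\oplus\bigoplus_jW_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class-thm}]
Identify weights with vectors by $\alpha\mapsto\langle\alpha,\cdot\rangle$, so that $S(W)_Q=D(W)$ by Proposition \ref{span-prop}. Clearly (2) implies (1). Since $N\beta$-stability is the same as $\beta$-stability, (1) implies (3) by Proposition \ref{necessary-prop}. Given (3), apply Proposition \ref{realize-prop} to $\beta$-stable representations whose dimension vectors generate $S$. Then $D(W)=S$, which proves (2).
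\end{proof}

\begin{remark}
The vector $\beta$ need not be given in advance. A non-zero dimension vector $\gamma$ is $\beta$-stable if and only if $\langle\gamma,\beta\rangle=0$ and $\langle\gamma',\beta\rangle>0$ for the dimension vectors $\gamma'$ of all proper non-zero subrepresentations of a general $\gamma$-dimensional representation. Hence an affine semigroup $S\subseteq\NN^{Q_0}$, eventually saturated in $\ZZ^{Q_0}$, equals $D(W)$ for some sincere $W$ exactly when a finite system of linear equations and inequalities in $\beta$ has a positive solution. The system is read off from the minimal generators of $S$.
\end{remark}

\section{Wild quivers}\label{wild-sec}

In this section $Q$ is connected and wild, still without oriented cycles. For use in Section \ref{cycles-sec}, we fix a group $G$ of automorphisms of $Q$, which may be trivial. Write $\beta^\perp=\{\alpha\in\RR^{Q_0}\mid\langle\alpha,\beta\rangle=0\}$.

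We need a vector $\beta$ for which all lattice points of an open cone in $\beta^\perp$ are $\beta$-stable. The proof uses Schofield's canonical weight \cite[Section 6]{Sch} and an identity from Kac's study of the fundamental region \cite{Kac1}. Reineke \cite{Rei} proves a closely related uniform estimate in his construction of expander representations.

\begin{lemma}\label{cone-lemma}
There are a sincere $G$-invariant dimension vector $\beta$ with $\langle\beta,\beta\rangle<0$, and an open convex cone $\mathcal C\subseteq\RR_{>0}^{Q_0}$ containing a $G$-invariant lattice point of $\beta^\perp$, such that every lattice point $\alpha\in\mathcal C\cap\beta^\perp$ has the following properties:
\begin{enumerate}
\item $\alpha$ is $\beta$-stable;
\item $\langle\beta,\dv_Z\rangle<0$ for every indecomposable $Z$ with $\langle\alpha,\dv_Z\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cartan matrix of $Q$ is of indefinite type, so there is a sincere $\alpha_0$ with $(\alpha_0,e_x)\leq-1$ for all $x$ \cite[Theorem 4.3]{Kac2}. Summing over $G$, we may take it invariant. Put $\{\xi,\zeta\}=\langle\xi,\zeta\rangle-\langle\zeta,\xi\rangle$, and define the invariant vector $\beta\in\ZZ^{Q_0}$ by
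\begin{equation}\label{beta-eq}
\langle\xi,\beta\rangle=\{\xi,\alpha_0\}=2\langle\xi,\alpha_0\rangle-(\xi,\alpha_0)=(\xi,\alpha_0)-2\langle\alpha_0,\xi\rangle.
\end{equation}
If $\xi$ is the dimension vector of the indecomposable projective at $x$, this gives $\beta(x)=2\alpha_0(x)-(\xi,\alpha_0)>0$. It also gives $\langle\alpha_0,\beta\rangle=0$, and then $\langle\beta,\beta\rangle=(\beta,\alpha_0)<0$.

Let $|\xi|=\sum_x|\xi(x)|$. We take $\mathcal C$ to be the cone over a small open ball around $\alpha_0$. The constants $c_1,c_2,c_3>0$ below remain valid when the ball is shrunk.

(1) By Lemma \ref{sub-lemma}, it suffices to show that $\langle\alpha',\beta\rangle>0$ whenever $\alpha=\alpha'+\alpha''$, where $\alpha',\alpha''$ are non-zero, non-negative real vectors with $\langle\alpha',\alpha''\rangle\geq0$. This statement is invariant under scaling, so we may assume that $\alpha$ lies in the ball. Put $t_x=\alpha'(x)/\alpha(x)\in[0,1]$. Expanding both sides shows that
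$$
-(\alpha',\alpha'')=-\sum_{x}(\alpha,e_x)\alpha(x)\,t_x(1-t_x)+\sum_{a}\alpha(ta)\alpha(ha)(t_{ta}-t_{ha})^2.
$$
The right side is at least $c_1g(t)$, where
$$
g(t)=\sum_xt_x(1-t_x)+\sum_a(t_{ta}-t_{ha})^2.
$$
Since $Q$ is connected, $g$ vanishes on the cube $[0,1]^{Q_0}$ only at the constant vectors $\mathbf0$ and $\mathbf1$. Near these points it is at least $|t|/2$ and $|\mathbf1-t|/2$, respectively. By compactness, $g(t)$ is bounded below by a positive multiple of $\min(|t|,|\mathbf1-t|)$. Consequently,
$$
\{\alpha',\alpha\}=2\langle\alpha',\alpha''\rangle-(\alpha',\alpha'')\geq c_2\min(|\alpha'|,|\alpha''|).
$$
On the other hand, $\{\alpha,\alpha_0-\alpha\}=\langle\alpha,\beta\rangle=0$, so
$$
\langle\alpha',\beta\rangle-\{\alpha',\alpha\}=\{\alpha',\alpha_0-\alpha\}=-\{\alpha'',\alpha_0-\alpha\}.
$$
This has absolute value at most $c_3|\alpha-\alpha_0|\min(|\alpha'|,|\alpha''|)$. Thus (1) holds once the radius is less than $c_2/c_3$.

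(2) Again scale $\alpha$ into the ball. The indecomposable injective $I_x$ has $\langle\alpha,\dv_{I_x}\rangle=\alpha(x)>0$, so $Z$ is not injective. Let $\zeta\neq0$ be the dimension vector of its inverse Auslander--Reiten translate. Then $\langle\zeta,\cdot\rangle=-\langle\cdot,\dv_Z\rangle$, and in particular $\langle\zeta,\alpha\rangle=0$. By (\ref{beta-eq}),
$$
\langle\beta,\dv_Z\rangle=-\langle\zeta,\beta\rangle=(\zeta,\alpha_0)+2\langle\zeta,\alpha-\alpha_0\rangle.
$$
Since $(\zeta,\alpha_0)\leq-|\zeta|$, this is negative once the radius is smaller than a constant independent of $Z$.
\end{proof}

\begin{proposition}\label{wild-prop}
Suppose that $G$ has $n$ orbits on $Q_0$. Let $S$ be a positive, eventually saturated affine semigroup of rank at most $n-1$. There is a sincere representation $W$ such that $S(W)_Q\cong S$ and every weight in $S(W)_Q$ is $G$-invariant. If $S\neq\{0\}$, we can also arrange that $\End_Q(W)=k$.
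\end{proposition}

\begin{proof}
Take $\beta$ and $\mathcal C$ from Lemma \ref{cone-lemma}. The $G$-invariant lattice points of $\beta^\perp$ form a direct summand $\Lambda$ of $\ZZ^{Q_0}$. It has rank $n-1$ and meets $\mathcal C$.

A non-empty open cone in the real span of a lattice contains a basis of the lattice. To see this, extend a primitive vector $v_1$ of the cone to a basis, and add a large multiple of $v_1$ to the other basis vectors. Let $r$ be the rank of $S$. The dual cone of $S$ has non-empty interior because $S$ is positive. A basis inside it identifies $\ZZ S$ with $\ZZ^r$ in such a way that $S\subseteq\NN^r$. Now send the standard basis of $\ZZ^r$ to part of a basis of $\Lambda$ contained in $\mathcal C$.

This embeds $S$ in $\Lambda$, with $S\setminus\{0\}\subseteq\mathcal C$ and with $\ZZ S$ a direct summand of $\ZZ^{Q_0}$. So $S$ is eventually saturated in $\ZZ^{Q_0}$, and its non-zero elements are $\beta$-stable. Theorem \ref{class-thm} gives a representation $W$, with $\dv_W$ a positive multiple of $\beta$, such that $D(W)=S$. This proves the first assertion.

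Now suppose $0\neq\alpha\in S$. We shall enlarge $W$ so as to remove its non-scalar endomorphisms. Let $\mathcal A$ be the category of representations that are semistable for $\langle\alpha,\cdot\rangle$. It contains $W$, because $\alpha\in D(W)$. Choose a finite set $\Gamma$ of lattice points of $\mathcal C\cap\beta^\perp$ which spans $\beta^\perp$, and such that $\alpha$ is a combination of all its elements with positive coefficients. Choose a $\beta$-stable $V_\gamma$ of each dimension vector $\gamma\in\Gamma$. Also choose $V_i\perp W$ whose dimension vectors are the minimal generators of $S$. These are $\beta$-stable by the proof of Proposition \ref{necessary-prop}.

Let $M>\dim_kW$ be large and let $Y\in\Rep(Q,M\beta)$ be general. By Lemma \ref{hom-lemma}, all $V_\gamma$ and $V_i$ are orthogonal to $Y$. A subrepresentation $Y'\subseteq Y$ therefore has $\langle\gamma,\dv_{Y'}\rangle\leq0$ for all $\gamma\in\Gamma$. So $\langle\alpha,\dv_{Y'}\rangle\leq0$, and equality forces $\langle\cdot,\dv_{Y'}\rangle$ to vanish on $\beta^\perp$. In that case $\dv_{Y'}=c\beta$ with $0\leq c\leq M$. Lemma \ref{sub-lemma} gives $c(M-c)\langle\beta,\beta\rangle\geq0$, so $Y'=0$ or $Y'=Y$. Thus $Y$ is simple in $\mathcal A$. It is too large to be a composition factor of $W$.

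Let $\bigoplus_jZ_j^{\oplus m_j}$ be the largest semisimple quotient of $W$ in $\mathcal A$, with the $Z_j$ simple and pairwise non-isomorphic. By Lemma \ref{cone-lemma}(2),
$$
\dim\Ext^1_Q(Y,Z_j)\geq-M\langle\beta,\dv_{Z_j}\rangle\geq M\geq m_j.
$$
For each $j$, choose $m_j$ linearly independent elements of $\Ext^1_Q(Y,Z_j)$. By heredity, they are the components of the image of a class $\eta\in\Ext^1_Q(Y,W)$. Then $\eta$ has non-zero image under every non-zero morphism from $W$ to a simple object of $\mathcal A$.

It follows that $\varphi_*\eta\neq0$ for every non-zero $\varphi\in\End_Q(W)$. Indeed, the image $I$ of $\varphi$ has a simple quotient in $\mathcal A$, so $\eta$ has non-zero image in $\Ext^1_Q(Y,I)$. This space embeds in $\Ext^1_Q(Y,W)$ because $\Hom_Q(Y,W/I)=0$.

Let $0\to W\to W^+\to Y\to0$ have class $\eta$. An endomorphism $\psi$ of $W^+$ preserves $W$, since $\Hom_Q(W,Y)=0$. After subtracting a scalar, we may assume that it induces zero on $Y$. Its restriction $\varphi$ to $W$ then satisfies $\varphi_*\eta=0$, so $\varphi=0$. Hence $\psi$ comes from $\Hom_Q(Y,W)=0$. This shows that $\End_Q(W^+)=k$.

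Finally, $V_i\perp W^+$ for all $i$. Conversely, $U\perp W^+$ implies $\langle\dv_U,\beta\rangle=0$ and $\Hom_Q(U,W)=0$, so $U\perp W$. Thus $D(W^+)=S$.
\end{proof}

\section{The case of oriented cycles}\label{cycles-sec}

Let $Q$ now be any finite quiver. We use the standard bipartite quiver $\widetilde Q$. It has vertices $x^-,x^+$ and an arrow $i_x:x^-\to x^+$ for each $x\in Q_0$, and an arrow $\widetilde a:(ta)^-\to(ha)^+$ for each $a\in Q_1$. Put $\widetilde\beta(x^\pm)=\beta(x)$, and define $\pi:\ZZ^{\widetilde Q_0}\to\ZZ^{Q_0}$ by $\pi(\sigma)(x)=\sigma(x^-)+\sigma(x^+)$.

\begin{theorem}\label{cycles-thm}
Let $Q$ be a finite quiver, $\beta$ a sincere dimension vector, and $S\subseteq\ZZ^{Q_0}$ a subsemigroup. Conditions $(1)$ and $(2)$ of Theorem \ref{class-thm} are each equivalent to the following: $S$ is eventually saturated in $\ZZ^{Q_0}$ and is generated by the images under $\pi$ of finitely many $\widetilde\beta$-stable weights of $\widetilde Q$.
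\end{theorem}

\begin{proof}
For a representation $W$ of $Q$, define $\widetilde W$ by $\widetilde W(i_x)=1$ and $\widetilde W(\widetilde a)=W(a)$. Then
\begin{equation}\label{double-eq}
S(W)_Q=\pi\bigl(S(\widetilde W)_{\widetilde Q}\bigr).
\end{equation}
The inclusion $\supseteq$ follows by restricting semi-invariants. Conversely, let $f$ be a semi-invariant of $Q$ of weight $\sigma$. For $m\gg0$, the function
$$
Y\mapsto f\bigl((Y(i_{ha})^{-1}Y(\widetilde a))_{a\in Q_1}\bigr)\prod_x\det Y(i_x)^m
$$
is a polynomial semi-invariant of $\widetilde Q$. Its weight maps to $\sigma$, and its value at $\widetilde W$ is $f(W)$.

The weights $\varepsilon_x=e_{x^-}-e_{x^+}$ of the functions $\det Y(i_x)$ lie in $S(\widetilde W)_{\widetilde Q}$ and form a basis of $\ker\pi$. Suppose $m\sigma\in S(W)_Q$ with $m\geq1$. Adding a large multiple of $\sum_x\varepsilon_x$ to any lift of $\sigma$, we get a lift $\widetilde\sigma$ with $m\widetilde\sigma\in S(\widetilde W)_{\widetilde Q}$. The necessity of the stated condition now follows from (\ref{double-eq}) and Theorem \ref{class-thm}.

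For sufficiency, let $E_x$ be the cokernel of the map of indecomposable projectives $P_{x^+}\to P_{x^-}$ given by $i_x$. Its weight is $\varepsilon_x$, and $E_x\perp Y$ if and only if $Y(i_x)$ is invertible. Every proper subrepresentation of $E_x$ is supported on sinks, so $E_x$ is $\widetilde\beta$-stable. Choose $\widetilde\beta$-stable representations $V_i$ whose weights map to generators of $S$.

The semigroup $\pi^{-1}(S)$ is finitely generated and eventually saturated in $\ZZ^{\widetilde Q_0}$. By Propositions \ref{realize-prop} and \ref{span-prop}, for every $N\gg0$ there is $Y\in\Rep(\widetilde Q,N\widetilde\beta)$ with $V_i\perp Y$, $E_x\perp Y$ and $S(Y)_{\widetilde Q}\subseteq\pi^{-1}(S)$. Then $Y\cong\widetilde W$ for some $W\in\Rep(Q,N\beta)$, and $S(W)_Q=S$ by (\ref{double-eq}).
\end{proof}

For any quiver, the spanning theorem can be stated as follows \cite{DZ,SVB}. Identify $e_x$ with the class of the projective $kQ$-module $P_x$. Then $\sigma\in S(W)_Q$ if and only if there is a map $f:P^1\to P^0$ between finite direct sums of the $P_x$ such that $\sigma=[P^0]-[P^1]$ and $\Hom(f,W)$ is bijective. We use this to transfer Proposition \ref{wild-prop} to quivers with oriented cycles.

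\begin{lemma}\label{transfer-lemma}
Let $X_1,\dots,X_r$ be pairwise non-isomorphic simple representations of $Q$. Let $Q'$ be a quiver without oriented cycles on $\{1,\dots,r\}$, with at most $\dim\Ext^1_Q(X_i,X_j)$ arrows from $i$ to $j$. Define $q:\ZZ^{Q_0}\to\ZZ^{Q'_0}$ by $q(\sigma)(i)=\sum_x\sigma(x)\dim X_i(x)$. There is a fully faithful functor $\Phi:\Rep(Q')\to\Rep(Q)$ such that
$$
S(\Phi W')_Q=q^{-1}\bigl(S(W')_{Q'}\bigr)\quad\text{for all }W'.
$$
\end{lemma}

\begin{proof}
Let $J\subseteq kQ$ be the annihilator of $\bigoplus_iX_i$. The algebra $kQ/J^2$ is finite dimensional, with radical square zero. Its simple modules are the $X_i$, and they have the same extensions as over $kQ$. Let $B$ be the algebra Morita equivalent to $kQ'$ whose $i$th simple module has dimension $\dim_kX_i$. Deleting arrows from the quiver of $kQ/J^2$ gives a surjection $kQ\to B/\rad^2B$. Lift the images of the trivial paths to orthogonal idempotents of $B$, and then lift the images of the arrows. The resulting homomorphism $kQ\to B$ is surjective, because it is so modulo $\rad^2B$. The Morita equivalence followed by restriction of scalars is the functor $\Phi$.

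On classes of projectives, the functor $B\otimes_{kQ}-$ induces $q$. For a $B$-module $W$ we have $\Hom(f,W)=\Hom_B(B\otimes f,W)$, which proves the inclusion $\subseteq$.

Conversely, let $f':R^1\to R^0$ be a map of projective $B$-modules, of class $q(\sigma)$, with $\Hom_B(f',W)$ bijective. Write $\sigma=[P^0]-[P^1]$. After adding the same free module to $P^0$ and $P^1$, we have $B\otimes P^1\cong R^1\oplus R$ for some projective $R$. Comparing classes gives $B\otimes P^0\cong R^0\oplus R$. By projectivity, $f'\oplus1_R$ lifts to a map $f:P^1\to P^0$, and $\Hom(f,W)$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild-thm}]
Suppose that $S(W)_Q$ is positive. Then $W$ is sincere, and Theorem \ref{cycles-thm} shows that $S(W)_Q$ is affine and eventually saturated. Scalars act trivially on $\Rep(Q,\dv_W)$, so every $\sigma\in S(W)_Q$ satisfies $\sum_x\sigma(x)\dv_W(x)=0$. Hence the rank is at most $n-1$.

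Conversely, assume (2). If $Q$ has no oriented cycles, apply Proposition \ref{wild-prop} with $G$ trivial. If $n=1$, then $S=\{0\}$ and any non-zero $W$ will do. So suppose that $n\geq2$ and that $Q$ has an oriented cycle $x_1\to\dots\to x_p\to x_1$ through $p\geq1$ distinct vertices. Since $Q$ is connected and wild, some arrow outside the cycle meets it. We number the vertices so that this arrow meets $x_1$. Put $\delta=e_{x_1}+\dots+e_{x_p}$.

Every connected component of $Q\setminus\{x_p\}$ has a vertex $y$ with $(\delta,e_y)<0$. In a component disjoint from the cycle, take a neighbor of $x_p$. If $p\geq2$, there is one more component, which contains $x_1,\dots,x_{p-1}$. There take $y=x_1$ if the extra arrow has both ends on the cycle, and otherwise take its other end.

Consider the one-dimensional simple representations at the vertices other than $x_p$, with all arrows acting by zero. Add five simple representations of dimension vector $\delta$. In these, the arrows of the cycle act by scalars with five distinct non-zero products, and all other arrows act by zero.

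Form a quiver $Q'$ on these $n+4$ simples as follows. Keep a spanning tree of each component of $Q\setminus\{x_p\}$. Join the chosen vertex $y$ of each component to each of the five new vertices by one arrow. Direct all five arrows away from $y$ if $\langle e_y,\delta\rangle<0$, and towards $y$ otherwise, in which case $\langle\delta,e_y\rangle<0$. The corresponding extension groups are non-zero. Identifying the five new vertices turns $Q'$ into an oriented tree, so $Q'$ has no oriented cycles. Thus Lemma \ref{transfer-lemma} applies. The quiver $Q'$ is connected, and it is wild because it has a vertex with five neighbors.

The group $G=\mathfrak S_5$ acts on $Q'$ by permuting the new vertices, with $n$ orbits on $Q'_0$. The vectors $\delta$ and $e_y$, for $y\neq x_p$, form a basis of $\ZZ^{Q_0}$. Hence $q$ maps $\ZZ^{Q_0}$ isomorphically onto the $G$-invariant weights of $Q'$. Let $W'$ be given by Proposition \ref{wild-prop} for $Q'$, $G$ and $S$, and put $W=\Phi W'$. Then $S(W)_Q\cong S(W')_{Q'}\cong S$ and $\End_Q(W)\cong\End_{Q'}(W')$. This completes the proof.
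\end{proof}

\end{document}
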